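\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\Db}{\bar D}
\newcommand{\p}{\partial}
\newcommand{\cS}{{\cal S}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\Large\bf On Supercurrent Superfields in Higher-Derivative\\[2mm]
$N=1$ Gauge Theories and the Existence\\[2mm] of the $\cS$--Multiplet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a gauge-invariant and globally defined supercurrent multiplet for $N=1$ gauged sigma models with Fayet-Iliopoulos terms and an arbitrary chiral Lagrangian density, with any number of derivatives. Besides the two anomalies of the $\cS$--multiplet, the supercurrent equation contains one further term, built from a superfield of spin $(\frac32,\frac12)$. We then show that this term cannot in general be avoided. To each $\bar\p$--closed $(0,1)$--form on the target space we associate an interaction with three Maxwell multiplets, and we prove that the theory has an $\cS$--multiplet if and only if the form is exact. One chiral superfield on a torus then gives a classical counterexample to the conjecture of Komargodski and Seiberg that the $\cS$--multiplet always exists. We also obtain an $R$--symmetric theory without an $R$--multiplet, and a theory without a Ferrara-Zumino multiplet which has a global K\"ahler potential and no Fayet-Iliopoulos term.
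\end{abstract}

\section{Introduction}

The energy-momentum tensor $T_{\mu\nu}$ and the supersymmetry current $S_\mu$ of an $N=1$ theory are components of a vector superfield $J_{\alpha\da}$ \cite{FZ}. If all operators are required to be gauge-invariant and globally defined, the equation obeyed by this superfield depends on the theory. A Fayet-Iliopoulos (FI) term or a non-exact K\"ahler form rules out the Ferrara-Zumino (FZ) equation. Komargodski and Seiberg \cite{KS} showed that such theories have instead an $\cS$--multiplet,
\begin{equation}\label{Smult}
\Db^\da J_{\alpha\da}=\chi_\alpha+D_\alpha X,\qquad
\Db_\da X=\Db_\da\chi_\alpha=0,\qquad D^\alpha\chi_\alpha=\Db^\da\bar\chi_\da ,
\end{equation}
and they conjectured that it exists in every supersymmetric theory.

Arnold, Derendinger and Hartong \cite{ADH} derived eq.~(\ref{Smult}) from superfield identities for two-derivative gauge theories, FI terms included. They called it the natural supercurrent structure, since it respects all local symmetries (see ref.~\cite{Der} for a review). The superfield Noether procedure \cite{Osb,MSW} treats full superspace integrals of well-defined densities with any number of derivatives. Kuzenko \cite{Kuz} related it to a larger multiplet, in which $\chi_\alpha$ is replaced by $\chi_\alpha+i\eta_\alpha$. Dumitrescu and Seiberg \cite{DS} classified the multiplets in which $T_{\mu\nu}$ and $S_\mu$ are the only operators of spin larger than one. They concluded that every theory has an $\cS$--multiplet, with $X$ possibly defined only up to a constant, and that every $R$--symmetric theory has an $R$--multiplet.

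These constructions do not cover chiral densities which contain derivatives and are not $\Db^2$ of a well-defined operator. For linear representations of a semisimple gauge group, Brandt found that all first-order deformations are standard superspace integrals \cite{Brandt}. Other target spaces allow more: Beasley and Witten \cite{BW} built from Dolbeault classes $F$--terms which are $D$--terms only locally. We therefore consider the action
\begin{equation}\label{action}
S=\int d^8z\,K+\Big[\int d^6z\,O+{\rm c.c.}\Big].
\end{equation}
The chiral superfields take values in a K\"ahler manifold $M$. The compact gauge group acts on $M$ by isometries, and this action is assumed to extend holomorphically to the complexified group. $K$ is the gauged K\"ahler potential, including FI terms. It is defined, and gauge-invariant, up to K\"ahler transformations. Finally, $O$ is \emph{any} scalar local operator which is chiral off-shell.

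By \emph{local operator} we mean a smooth, Lorentz-covariant function of finitely many superspace derivatives of the fields, which is gauge-invariant and globally defined on $M$. An equation holds \emph{on-shell} if it does so modulo the field equations and their derivatives. The analysis is classical. Our two results are the following.

\medskip\noindent{\bf Result 1.} {\it For every theory (\ref{action}) there are local operators $J_{\alpha\da}$ (hermitian), $X$, $\chi_\alpha$ and $Z_{\alpha\beta\gamma}{}^\dg$ such that, on-shell,
\begin{equation}\label{new}
\begin{gathered}
\Db^\da J_{\alpha\da}=\chi_\alpha+D_\alpha X+D^\beta Y_{\alpha\beta},\\
Y_{\alpha\beta}=\big(\p^\gamma{}_\dg-\tfrac12D^\gamma\Db_\dg\big)Z_{\alpha\beta\gamma}{}^\dg,
\qquad \Db^{(\da}Z_{\alpha\beta\gamma}{}^{\dg)}=0 .
\end{gathered}
\end{equation}
Here $X$ and $\chi_\alpha$ obey the constraints in (\ref{Smult}), and $Z$ is symmetric in its undotted indices. The multiplet contains a conserved supersymmetry current and a conserved symmetric energy-momentum tensor.}

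\medskip\noindent{\bf Result 2.} {\it Let the gauge group be $U(1)^3$, acting trivially on $M$. Let $\omega$ be a $\bar\p$--closed $(0,1)$--form on $M$, written locally as $\omega=\bar\p f$, and take
\begin{equation}\label{model}
O=\frac\kappa4W^{a\alpha}W^a_\alpha+\Db^2(f\cN),\qquad
\cN=\epsilon_{abc}\,(D^\alpha W^{a\beta})\,W^b_\alpha W^c_\beta ,
\end{equation}
with a real constant $\kappa\neq0$. Then $O$ is a local operator, and the theory has an $\cS$--multiplet if and only if $\omega$ is $\bar\p$--exact on $M$.}

\medskip
Result 1 extends the natural structure of ref.~\cite{ADH} to all orders in derivatives. Result 2 shows that the new term is needed. It excludes all candidate local operators, and not only the standard improvements of a given multiplet.

Section \ref{sec2} describes the structure (\ref{new}), its improvements and its conserved currents. Section \ref{sec3} derives it from two superfield identities. Section \ref{sec4} proves Result 2 and draws consequences for the smaller multiplets and for supergravity. Two short computations are given in the appendix.

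\section{The supercurrent structure}\label{sec2}

We normalize the spinor derivatives by $\{D_\alpha,\Db_\da\}=\p_{\alpha\da}$ and raise indices with $\epsilon^{12}=1$, so that $\psi^1=\psi_2$ and $\psi^2=-\psi_1$. We set $D^2=\frac12D^\alpha D_\alpha$ and $\Db^2=\frac12\Db^\da\Db_\da$. The measures are $\int d^6z=\int d^4x\,D^2$ and $\int d^8z=\int d^6z\,\Db^2$. A bar denotes the conjugation which exchanges $D$ and $\Db$ and preserves the order of factors. It differs from hermitian conjugation by constant phases, and a hermitian supercurrent has $\bar J=-J$. We will use
\begin{equation}\label{alg}
\begin{gathered}
\Db_\da\Db^\db=-\delta_\da^\db\,\Db^2,\qquad
[\Db^2,D_\alpha]=\p_{\alpha\da}\Db^\da,\qquad
[D^2,\Db_\da]=\p_{\alpha\da}D^\alpha,\\
\Db^2(AB)=(\Db^2A)B+(-1)^{|A|}\,\Db^\da A\,\Db_\da B+A\,\Db^2B .
\end{gathered}
\end{equation}

Consider a superfield $U^{\da_1\ldots\da_k}$, symmetric in its dotted indices and possibly carrying undotted ones. We call it \emph{closed of rank $k$} if $\Db^{(\da_0}U^{\da_1\ldots\da_k)}=0$. For $k=0$ this means chiral. On superfields of rank $k\geq1$, define
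\begin{equation}
\Pi_{\beta\db}=\p_{\beta\db}-\frac1{k+1}D_\beta\Db_\db .
\end{equation}
We show in the appendix that
\begin{equation}\label{closed}
U\ \hbox{closed}\quad\Longrightarrow\quad \Db^2U=0\quad\hbox{and}\quad
\Pi_{\beta\db}U^{\db\da_2\ldots\da_k}\ \hbox{is closed of rank}\ k-1 .
\end{equation}
For $k=1$, eqs.~(\ref{alg}) also give
\begin{equation}\label{Pi}
\Pi_{\beta\db}\Db^\db=\Db^2D_\beta,\qquad\qquad D^\beta\Pi_{\beta\db}=-\Db_\db D^2 .
\end{equation}

In eq.~(\ref{new}), $Z$ is closed of rank one and $Y_{\alpha\beta}=\Pi^\gamma{}_\dg Z_{\alpha\beta\gamma}{}^\dg$. Hence $Y_{\alpha\beta}$ is chiral. Acting with $\Db_\db$ on the supercurrent equation, we find
\begin{equation}\label{D2J}
\Db^2J_{\alpha\db}=-\p_{\alpha\db}X-\p^\beta{}_\db Y_{\alpha\beta}.
\end{equation}
In an $\cS$--multiplet, $\Db^2J$ is thus a closed one-form. The new anomaly can give it a curl.

Besides the usual improvements \cite{KS,ADH}, the structure admits one generated by a symmetric superfield $\Omega_{\alpha\beta\gamma}$. The vector $j_{\alpha\da}=\p^\beta{}_\da D^\gamma\Omega_{\alpha\beta\gamma}$ obeys the identities
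\begin{equation}
D^\alpha j_{\alpha\da}=0,\qquad\qquad
\Db^\da j_{\alpha\da}=-D^\beta\Db^2D^\gamma\Omega_{\alpha\beta\gamma}.
\end{equation}
They follow from (\ref{alg}), since $D^\beta D^\gamma$ and $\p^\beta{}_\da\p^{\gamma\da}$ are antisymmetric. By (\ref{Pi}), eq.~(\ref{new}) is then preserved by
\begin{equation}\label{impr}
J\ \longrightarrow\ J+j-\bar j,\qquad\qquad
Z_{\alpha\beta\gamma}{}^\dg\ \longrightarrow\ Z_{\alpha\beta\gamma}{}^\dg-\Db^\dg\Omega_{\alpha\beta\gamma}.
\end{equation}
If $Z=\Db\Omega$ for a local operator $\Omega$, the structure reduces to an $\cS$--multiplet.

The same transformation identifies the conserved currents in general. In chiral coordinates $\Db_\da=\p/\p\bar\theta^\da$, and a closed $Z$ equals $\Db\Omega$ for a unique $\Omega$ vanishing at $\bar\theta=0$. This $\Omega$ depends explicitly on $\bar\theta$, but its components are components of $Z$. The function $J'=J+j-\bar j$ solves eq.~(\ref{Smult}), and the component solution given in refs.~\cite{KS,ADH} applies to it. It provides a conserved $S_\mu$ and a conserved symmetric $T_{\mu\nu}$, both Poincar\'e-covariant, gauge-invariant and globally defined. However, $J'$ does not transform as a superfield, and the supersymmetry variations of these currents involve $Z$.

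\section{Supersymmetric gauge theory with higher derivatives}\label{sec3}

Let $V$ be the gauge superfield and $k_a^i(\Phi)$ the holomorphic Killing vectors. We write
\begin{equation}
\Gamma_\alpha=e^{-V}D_\alpha e^V,\qquad W_\alpha=\Db^2\Gamma_\alpha,\qquad
\cD_\alpha\Phi^i=D_\alpha\Phi^i+\Gamma_\alpha^ak_a^i ,
\end{equation}
and $\bar\Gamma_\da=(\Db_\da e^V)e^{-V}$, $\bar W_\da=D^2\bar\Gamma_\da$. Following refs.~\cite{Osb,MSW}, we vary the fields with an unconstrained spinor parameter $L_\alpha$:
\begin{equation}\label{var}
\delta\Phi^i=\Db^2(L^\alpha\cD_\alpha\Phi^i),\qquad
\delta e^V=-e^VL^\alpha W_\alpha-\bar L^\da\bar W_\da e^V .
\end{equation}
These variations are covariant, so they map local operators to expressions linear in $L$, $\bar L$ and their derivatives, with local operators as coefficients. We treat $L$ and $\bar L$ as independent.

We call $(L,\bar L)$ a \emph{Poincar\'e parameter} if the three quantities
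\begin{equation}
H^{\alpha\da}=\Db^\da L^\alpha-D^\alpha\bar L^\da,\qquad
\sigma=\Db^2D^\alpha L_\alpha,\qquad \bar\sigma=D^2\Db^\da\bar L_\da
\end{equation}
vanish. We need the following standard facts \cite{Osb,MSW}. For a Poincar\'e parameter,
\begin{equation}
v=-\Db^\da L^\alpha\,\p_{\alpha\da}+\varepsilon^\alpha D_\alpha+\bar\varepsilon^\da\Db_\da,\qquad
\varepsilon=\Db^2L,\quad\bar\varepsilon=D^2\bar L,
\end{equation}
is a super-Poincar\'e Killing vector, and every such vector arises in this way. Chiral $L$ and antichiral $\bar L$ are Poincar\'e parameters with $v=0$. The spinors $\varepsilon$ and $\bar\varepsilon$ do not depend on $x$. The quantities $m_{\alpha\beta}=\Db^2D_\alpha L_\beta$ and $\Db_\da\bar\varepsilon_\db$ are constant and symmetric, and are proportional to the two chiral halves of the Lorentz rotation. Hence the values of
\begin{equation}\label{indep}
L_\alpha,\quad \Db_\da L_\alpha,\quad\varepsilon_\alpha,\quad\bar\varepsilon_\da,\quad m_{\alpha\beta},\quad\Db_\da\bar\varepsilon_\db
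\end{equation}
at a point can be chosen independently. Finally, $\delta$ acts as $v$ on scalar local operators (see the appendix).

Let $\cI$ be the space of linear combinations of $H$, $\sigma$, $\bar\sigma$ and their derivatives, with local operators as coefficients. An expression linear in the parameters belongs to $\cI$ if and only if it vanishes for all Poincar\'e parameters. Indeed, count $\p$ as two spinor derivatives. The derivatives of $(L,\bar L)$ of a given order then span a finite-dimensional space, dual to the homogeneous polynomial parameters, and a subspace is the annihilator of its annihilator. After integration by parts, the integral of a scalar element of $\cI$ takes the form
\begin{equation}\label{std}
\int d^8z\,\Big[H^{\alpha\da}{\cal J}_{\alpha\da}-L^\alpha D_\alpha X_1-\bar L^\da\Db_\da\bar X_2\Big],
\end{equation}
with local operators ${\cal J}$, $X_1$, $X_2$, the last two being chiral. We call any expression (\ref{std}) a term of \emph{FZ type}.

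\subsection{An identity for the K\"ahler term}

Define $\mu_a$ by $\delta K=\mu_a(e^{-V}\delta e^V)^a$ at fixed $\Phi$ and $\bar\Phi$. Gauge invariance up to K\"ahler transformations means that $\mu_a-K_ik_a^i$ is holomorphic. Its constant terms include the FI coefficients. Since $\Db^2\cD_\alpha\Phi^i=W^a_\alpha k^i_a$, we have
\begin{align*}
\Db^2D_\alpha K&=\Db^2K_i\,\cD_\alpha\Phi^i+\Db^\da K_i\,\Db_\da\cD_\alpha\Phi^i+\mu_aW_\alpha^a,\\
\Db^\da(\Db_\da K_i\,\cD_\alpha\Phi^i)&=2\Db^2K_i\,\cD_\alpha\Phi^i+\Db^\da K_i\,\Db_\da\cD_\alpha\Phi^i .
\end{align*}
The second line minus the first is the coefficient of $L^\alpha$ in the variation of $\int d^8z\,K$. Thus
\begin{equation}\label{idK}
\begin{gathered}
\delta\int d^8z\,K=\int d^8z\,L^\alpha\big(\Db^\da J^K_{\alpha\da}-\chi^K_\alpha\big)+{\rm c.c.},\\
J^K_{\alpha\da}=K_{i\bar\jmath}\,\bar\cD_\da\bar\Phi^{\bar\jmath}\,\cD_\alpha\Phi^i,\qquad
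\chi^K_\alpha=\Db^2D_\alpha K .
\end{gathered}
\end{equation}
This is the identity of refs.~\cite{KS,ADH}. Both $J^K$ and $\chi^K$ are local operators.

\subsection{An identity for chiral densities}\label{secO}

We now vary $\int d^6z\,O$, in four steps. The idea is to sort the derivatives of the parameters into multiplets of the algebra generated by $\Db_\da$. Brandt used such decompositions for the derivatives of the fields \cite{Brandt}.

\paragraph{Step 1: passing to full superspace.}
Let $g$ run over the expressions $\p^kD^lL$ and $\p^kD^l\bar L$, with $l\leq2$. Then $g$, $\Db_\da g$ and $\Db^2g$ form a basis of the derivatives of the parameters. A chiral expression with no $\Db^2g$ terms is zero. To see this, apply $\Db_\da$: the coefficient of $\Db^2g$ shows that there are no $\Db g$ terms, and the coefficient of $\Db g$ then shows that there are no $g$ terms. It follows that any chiral expression linear in the parameters equals $\Db^2\sum_g g\,a_g$, where $a_g$ is the coefficient of $\Db^2g$ in it.

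Since $\delta O$ is chiral, there is therefore a scalar $n$, with local operators as coefficients, such that
\begin{equation}\label{n}
\delta O-\Db^2(L^\alpha D_\alpha O)=\Db^2n,\qquad
\delta\int d^6z\,O=\int d^8z\,(L^\alpha D_\alpha O+n).
\end{equation}
The term $L^\alpha D_\alpha O$ is of FZ type. For a Poincar\'e parameter, $\delta O=vO=\Db^2(L^\alpha D_\alpha O)$, and hence $\Db^2n=0$.

\paragraph{Step 2: a normal form.}
We may change $n$ by an element of $\cI$ or by a total $\Db$--derivative. This changes $\int d^8z\,n$ only by a term of FZ type, and it preserves the vanishing of $\Db^2n$ for Poincar\'e parameters. A term $(\Db g)\,a$ can thus be traded for $g\,\Db a$, which has fewer derivatives on the parameter. Let $\equiv$ denote equality of derivatives of the parameters modulo $\cI$ and modulo the image of $\Db$. Then
\begin{align*}
D_\alpha\bar L_\da&\equiv\Db_\da L_\alpha\equiv0,\\
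\p_{\alpha\da}\bar\varepsilon_\db&\equiv0,\\
\p_{\beta\db}L_\alpha&\equiv D_\beta\Db_\db L_\alpha\equiv D_\beta D_\alpha\bar L_\db\ \propto\ \epsilon_{\beta\alpha}\,\bar\varepsilon_\db,\\
\p_{\beta\db}D^\beta L_\alpha&=[D^2,\Db_\db]L_\alpha\equiv D^2D_\alpha\bar L_\db=0 .
\end{align*}
These relations may be differentiated with respect to $x$. The last one reduces $\p^kDL$ to
\begin{equation}
\Psi_k=\p_{\beta_1\db_1}\cdots\p_{\beta_k\db_k}D_{\beta_0}L_\alpha,\qquad
\hbox{symmetrized in }\beta_0,\ldots,\beta_k .
\end{equation}
This tensor is automatically symmetric in its dotted indices. By induction on the number of derivatives, we can assume that $n$ is a finite sum
\begin{equation}\label{normal}
n=L^\alpha A_\alpha+\bar\varepsilon^\da\zeta_\da+\sum_{k\geq0}
\Big[\p^kD^2L\cdot B_k+\p^k\bar L\cdot C_k+\Psi_k\cdot U_k\Big].
\end{equation}
The coefficients are local operators, with the index symmetries of the factors they multiply.

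\paragraph{Step 3: super-Poincar\'e invariance.}
We impose $\Db^2n=0$ for three classes of Poincar\'e parameters.

Take first $L=0$ and $\bar L$ antichiral. The coefficient of $\p^k\Db^2\bar L$ gives $C_k=0$.

Take next $\bar L=0$ and $L$ chiral. Then $\Db^2D^2L$ is a nonzero multiple of $\Box L$, $\Db^2\Psi_k=0$, and $\Db\Psi_k$ is the symmetric traceless part of $\p^{k+1}L$. The terms of $\Db^2n$ with no spinor derivative on $L$ are, up to nonzero factors,
\[
L^\alpha\Db^2A_\alpha,\qquad\p^k\Box L\cdot B_k,\qquad(\p^{k+1}L)_{\rm traceless}\cdot\Db U_k .
\]
These derivatives of $L$ are independent. Hence $B_k=0$, and $U_k$ is closed of rank $k$.

Take finally a general Poincar\'e parameter. For $k\geq1$, $\Db^2\Psi_k$ vanishes because $m_{\alpha\beta}$ is constant. Moreover, $\Db\Psi_k$ differs from $(\p^{k+1}L)_{\rm traceless}$ by a multiple of $\p^k\bar\varepsilon=0$. Since $U_k$ is closed, $\Db^2(\Psi_k\cdot U_k)=0$. Since $U_0$ is chiral, what remains is
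\begin{equation}
\Db^2(L^\alpha A_\alpha)+m_{\beta\alpha}U_0^{\beta\alpha}
-\Db^\db\bar\varepsilon^\da\,\Db_\db\zeta_\da+\bar\varepsilon^\da\Db^2\zeta_\da=0 .
\end{equation}
We now use the independence of the quantities (\ref{indep}). The coefficient of $\varepsilon$ gives $A_\alpha=0$. The coefficient of $m$ shows that $U_0^{\beta\alpha}$ is $\epsilon^{\beta\alpha}$ times a chiral scalar, so that $\int d^8z\,\Psi_0\cdot U_0$ is of FZ type. The coefficient of $\Db\bar\varepsilon$ shows that $\zeta$ is closed of rank one.

\paragraph{Step 4: integration by parts.}
Only the terms with $\zeta$ and with $U_k$, $k\geq1$, are left. Define
\begin{equation}
\lambda_\alpha=\Pi_{\alpha\da}\zeta^\da,\qquad\qquad\tilde\lambda_\da=D^2\zeta_\da .
\end{equation}
By (\ref{closed}) and (\ref{Pi}), $\lambda$ is chiral, $\tilde\lambda$ is antichiral, and $D^\alpha\lambda_\alpha=\Db^\da\tilde\lambda_\da$. Also, $X_\zeta=\Db_\da\zeta^\da$ is chiral and $\Db^\da D_\alpha\zeta_\da=-\lambda_\alpha+\frac12D_\alpha X_\zeta$. Therefore
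\[
\int d^8z\,H^{\alpha\da}D_\alpha\zeta_\da=\int d^8z\,\Big[-L^\alpha\lambda_\alpha+\tfrac12L^\alpha D_\alpha X_\zeta-2\bar L^\da\tilde\lambda_\da\Big].
\]
Since $\int d^8z\,\bar\varepsilon^\da\zeta_\da=\int d^8z\,\bar L^\da\tilde\lambda_\da$, this gives
\begin{equation}\label{zeta}
\int d^8z\,\bar\varepsilon^\da\zeta_\da=-\int d^8z\,\big(L^\alpha\lambda_\alpha+\bar L^\da\tilde\lambda_\da\big)+\hbox{FZ type}.
\end{equation}

For $k\geq1$ we have
\begin{equation}\label{lower}
\int d^8z\,\Psi_k\cdot U_k=-\int d^8z\,\Psi_{k-1}\cdot(\Pi\,U_k),
\end{equation}
where $\Pi$ is contracted with $\beta_k\db_k$. Its $D\Db$ part does not contribute, because $D_{\beta_k}D_{\beta_0}$ is antisymmetric. By (\ref{closed}), $\Pi\,U_k$ is again closed. We can thus collect all these terms into a single one, $\Psi_1\cdot U$, with $U$ closed of rank one. Decompose it as
\begin{equation}\label{decomp}
U^{\beta\gamma,\alpha\,\dg}=-Z^{\alpha\beta\gamma\,\dg}+\epsilon^{\alpha\beta}u^{\gamma\dg}+\epsilon^{\alpha\gamma}u^{\beta\dg},
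\end{equation}
with $Z$ totally symmetric. Both $Z$ and $u$ are closed. Applying (\ref{lower}) once more,
\[
\int d^8z\,\Psi_1\cdot U=-\int d^8z\,\Big[L^\alpha D^\beta Y_{\alpha\beta}
+L_\alpha D_\beta\big(2\epsilon^{\alpha\beta}\,\Pi_{\gamma\dg}u^{\gamma\dg}+\Pi^\beta{}_\dg u^{\alpha\dg}\big)\Big],
\]
with $Y$ as in eq.~(\ref{new}). The second term is of FZ type, since $\Pi_{\gamma\dg}u^{\gamma\dg}$ is chiral. So is the third: by (\ref{Pi}), it equals $-\int d^8z\,H_{\alpha\dg}D^2u^{\alpha\dg}$. We have obtained the identity
\begin{equation}\label{idO}
\begin{aligned}
\delta\int d^6z\,O=\int d^8z\,\Big[H^{\alpha\da}{\cal J}_{\alpha\da}
&-L^\alpha\big(\lambda_\alpha+D_\alpha X_1+D^\beta Y_{\alpha\beta}\big)\\
&-\bar L^\da\big(\tilde\lambda_\da+\Db_\da\bar X_2\big)\Big].
\end{aligned}
\end{equation}

\subsection{The theory and its supercurrent structure}\label{secth}

Adding (\ref{idK}), (\ref{idO}) and the conjugate of (\ref{idO}), we find, off-shell,
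\begin{equation}\label{noether}
\delta S=\int d^8z\,L^\alpha\Big[\Db^\da J_{\alpha\da}-\chi_\alpha-D_\alpha X-D^\beta Y_{\alpha\beta}\Big]+{\rm c.c.},
\end{equation}
where
\begin{equation}
J=J^K+{\cal J}-\bar{\cal J},\qquad X=X_1+X_2,\qquad
\chi_\alpha=\chi_\alpha^K+\lambda_\alpha+\overline{\tilde\lambda}_\alpha .
\end{equation}
The current $J$ is hermitian. The Bianchi identity for $\chi_\alpha$ follows from $D^\alpha\lambda_\alpha=\Db^\da\tilde\lambda_\da$ and its conjugate. Since $L^\alpha$ is arbitrary, the bracket vanishes on-shell. Together with section \ref{sec2}, this proves Result 1. In terms of $J'$, eq.~(\ref{noether}) has the form of the usual superfield Noether identity \cite{MSW}, so that $T_{\mu\nu}$ and $S_\mu$ are the Noether currents up to identically conserved terms.

The construction is linear in $O$, and two familiar kinds of terms do not contribute to $Z$.

\begin{itemize}
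\item Suppose $O$ depends only on undifferentiated $\Phi$ and $W_\alpha$. Then $n$ can be chosen with at most one $D$ and no $\p$ on the parameters, and no $\Psi_k$ with $k\geq1$ appears. This covers the superpotentials and gauge kinetic functions of ref.~\cite{ADH}.
\item Suppose $O=\Db^2{\cal K}$ for a local operator ${\cal K}$. Then $\delta{\cal K}-v{\cal K}$ lies in $\cI$. Up to a total derivative, so does $v{\cal K}$, since the divergence of $v$ vanishes for Poincar\'e parameters. The variation is of FZ type, in agreement with refs.~\cite{Osb,MSW}.
\end{itemize}

\section{Theories without an $\cS$--multiplet}\label{sec4}
We turn to the model (\ref{model}), in which $W^a_\alpha=\Db^2D_\alpha V^a$ and $a=1,2,3$. The sign of $\kappa$ may be chosen to give a positive kinetic energy, but it plays no role. Since $\Db^2D_\alpha W^a_\beta=0$, we have $\Db^2\cN=0$, and
\begin{equation}\label{Oexp}
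\Db^2(f\cN)=(\Db^2f)\,\cN+(\Db^\da f)\,\epsilon_{abc}\,(\p^\alpha{}_\da W^{a\beta})\,W^b_\alpha W^c_\beta,
\qquad\Db_\da f=\omega_{\bar\imath}\,\Db_\da\bar\Phi^{\bar\imath}.
\end{equation}
This depends only on $\omega$, so $O$ is a chiral local operator. Every point $\Phi=\varphi$ of $M$, with $V=0$, is a supersymmetric vacuum. A constant term in $f$ drops out, and the interaction starts at fourth order in the fluctuations.

For $\omega=0$ the natural supercurrent is $J^K_{\alpha\da}-\kappa W_\alpha^a\bar W^a_\da$. If $f$ exists globally, the interaction is a $D$--term. By section \ref{secth}, it only adds terms cubic in the gauge multiplets to $J$ and $X$, and the theory has an $\cS$--multiplet. This proves one half of Result 2.

For general $\omega$, we can follow section \ref{secO}. The only term of $\delta O$ which contributes to $\Psi_k$ with $k\geq1$ comes from inserting $\delta W_\alpha=-m_\alpha{}^\beta W_\beta+\ldots$ in the factor $\p W$ of (\ref{Oexp}). It gives
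\begin{equation}\label{Zex}
Z_{\alpha\beta\gamma}{}^\dg=-(\Db^\dg f)\,\epsilon_{abc}W^a_\alpha W^b_\beta W^c_\gamma .
\end{equation}
The obvious improvement (\ref{impr}) removing $Z$ requires $f$ itself. We must show that no other choice of local operators avoids this. The argument does not use section \ref{sec3}.

\subsection{Two properties of an $\cS$--multiplet}

Suppose that the theory has an $\cS$--multiplet, whose $T_{\mu\nu}$ gives the momentum of the fields. We will only use two consequences.

The first is that $\Db^2J_{\alpha\da}$ is a closed one-form. This follows from eq.~(\ref{D2J}) with $Y=0$. It remains true in the version of ref.~\cite{DS}, where this component is the closed form called $Y_\mu$, and in the larger multiplet of ref.~\cite{Kuz}. In particular,
\begin{equation}\label{curl}
{\cal C}:=\p^\alpha{}_{\dot2}\,\Db^2J_{\alpha\dot2}=0\qquad\hbox{on-shell}.
\end{equation}

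The second is a normalization. Expand $J$ around the vacuum $\varphi$. By Lorentz covariance, the terms quadratic in the gauge multiplets are $c_{ab}(\varphi)W^a_\alpha\bar W^b_\da$ and terms with further derivatives. The traceless part of $T_{\mu\nu}$ is read off from the $\theta\bar\theta$ component of $J$. For a weak electromagnetic wave, its quadratic part is proportional to $c_{ab}F^a_{\alpha\beta}\bar F^b_{\da\db}$, up to terms with more derivatives. The interaction does not affect the wave at second order in the amplitude, so $\int d^3x\,T^{0i}$ must reproduce the Maxwell momentum. The limit of long wavelengths gives, at every point of $M$,
\begin{equation}\label{norm}
c_{ab}(\varphi)=-\kappa\,\delta_{ab}.
\end{equation}

\subsection{A family of exact solutions}

Varying $\Phi$, $\bar\Phi$ and $V^a$ gives
\begin{gather}
\Db^2\big(K_i+f_i\,\cN+\bar f_i\,\bar\cN\big)=0,\qquad
D^2\big(K_{\bar\imath}+f_{\bar\imath}\,\cN+\bar f_{\bar\imath}\,\bar\cN\big)=0,\label{eomP}\\
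\kappa\,D^\alpha W^a_\alpha+D^\alpha\Db^2G^a_\alpha+\Db^\da D^2\bar G^a_\da=0,\label{eomV}
\end{gather}
where subscripts $i,\bar\imath$ denote derivatives and
\begin{equation}
G^a_\alpha=\epsilon_{abc}\Big[D^\beta(fW^b_\beta W^c_\alpha)-2f\,(D_{(\alpha}W^b_{\beta)})\,W^{c\beta}\Big].
\end{equation}
We look for complex solutions which differ from a vacuum by nilpotent terms. Local operators are evaluated on them by a finite Taylor expansion, and all on-shell identities apply.

In chiral coordinates, $\Db_\da=\p/\p\bar\theta^\da$ and $D_\alpha=\p/\p\theta^\alpha+\bar\theta^\da\p_{\alpha\da}$. Write
\[
s=\bar\theta^{\dot1},\qquad t=\bar\theta^{\dot2},\qquad y^\alpha=y^{\alpha\dot2},\qquad
\p_\alpha=\p_{\alpha\dot2}=\p/\p y^\alpha .
\]
On functions of $(y^\alpha,s,t)$ only, $D_\alpha=t\,\p_\alpha$, $D^2=0$ and $\Db^2=\p_t\p_s$.\footnote{Dependence on two complex coordinates only is the setting of the holomorphic twist, where a descendant of $J$ becomes the holomorphic stress tensor \cite{BWu}.}

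Choose a point $\varphi\in M$, an antiholomorphic tangent vector $\bar e$ at $\varphi$, three commuting spinors $p_a$, and four Grassmann generators $\eta,\xi^1,\xi^2,\xi^3$. We set $\nu=\eta\,\omega(\bar e)$ and
\begin{equation}\label{ansatz}
\Phi=\varphi,\qquad\bar\Phi=\bar\varphi+s\,\eta\,\bar e+st\,\bar F(y),\qquad
V^a=\theta^\alpha st\,w^a_\alpha(y),
\end{equation}
with
\begin{equation}
w^a_\alpha=\xi^a\,p_{a\alpha}\,e^{p_a\cdot y}+\hat w^a_\alpha\qquad(\hbox{no sum on }a),
\end{equation}
where $p\cdot y=p_\alpha y^\alpha$. The corrections $\hat w$ and $\bar F$ will be proportional to $\eta$. The field $\bar\Phi$ is antichiral, and
\begin{equation}
W^a_\alpha=w^a_\alpha,\qquad\bar W^a_{\dot1}=0,\qquad\bar W^a_{\dot2}=-st\,\rho^a,\qquad
\rho^a:=\p^\alpha w^a_\alpha=\p^\alpha\hat w_\alpha^a .
\end{equation}
Thus $\bar W$ is proportional to $\eta$, and $\bar\cN=\bar G=0$ because $\eta^2=0$.

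Consider eq.~(\ref{eomV}). The only part of $f$ which contributes to $\Db^2G$ is $s\nu$. We may then drop $\hat w$ in $G$, after which $\p_\alpha w_\beta$ is symmetric and
\[
\epsilon_{abc}\big[\p^\beta(w^b_\beta w^c_\alpha)-2\,\p_\alpha w^b_\beta\,w^{c\beta}\big]
=-3\,\epsilon_{abc}\,\p_\alpha w^b_\beta\,w^{c\beta}.
\]
Hence $\Db^2G^a_\alpha=3\nu\,\epsilon_{abc}\,\p_\alpha w^b_\beta\,w^{c\beta}$, and the field equation becomes
\begin{equation}
\kappa\,\rho^a=-3\nu\,\epsilon_{abc}\,\p^\alpha w^{b\beta}\,\p_\alpha w^c_\beta .
\end{equation}
With $b_1=p_2^\alpha p_{3\alpha}$, and $b_2$, $b_3$ defined by cyclic permutation, this reads
\begin{equation}\label{rho}
\kappa\,\rho^1=-6\,\nu\,\xi^2\xi^3\,b_1^2\,e^{(p_2+p_3)\cdot y},\qquad\hbox{and cyclically}.
\end{equation}
For generic $p_a$, it is solved by taking $\hat w^a_\alpha$ to be a constant spinor times the same exponential.

The second equation in (\ref{eomP}) holds because $D^2=0$. The first becomes $K_{i\bar\jmath}\bar F^{\bar\jmath}=-\Db^2(f_i\cN)$. It determines $\bar F$, which is proportional to $\eta\,\xi^1\xi^2\xi^3$ and cannot feed back into any other term. We therefore have an exact solution for every $\varphi$ and $\bar e$, and generic $p_a$.

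\subsection{The obstruction}

We evaluate ${\cal C}$ on this solution and extract the coefficient of $\eta\,\xi^1\xi^2\xi^3e^{P\cdot y}$, where $P=p_1+p_2+p_3$. Only the $st$ term of $J$ matters. The variable $s$ enters through $\bar F$, through the term $s\eta\bar e$ in undifferentiated $\bar\Phi$, and through $\bar W$. Each of these is proportional to $\eta$, so $J$ is linear in them and there are three contributions.

\begin{enumerate}
\item The field $\bar F$ enters through the terms of $J$ which are linear in $\bar\Phi-\bar\varphi$ at the vacuum. By Lorentz covariance, these are combinations of $\p_{\alpha\da}\Box^k\bar\Phi$ and $\p_{\alpha\da}\Box^k\Db^2\bar\Phi$. They are gradients and do not contribute to ${\cal C}$.

\item Let $J^{(0)}$ be the value of $J$ at $\eta=0$, where $\Phi$ and $\bar\Phi$ are constant. Let $h_\alpha(\varphi;p)$ be the coefficient of $t\,\xi^1\xi^2\xi^3e^{P\cdot y}$ in $J^{(0)}_{\alpha\dot2}$, and put $h=P^\alpha h_\alpha$. This is a polynomial in the $p_a$. Since $J$ is a local operator, \emph{its coefficients are smooth functions defined on all of $M$}. The shift of $\bar\varphi$ by $s\eta\bar e$ contributes $-(\bar\p h)(\bar e)$.

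\item Since $\bar W$ is of order $\eta\xi\xi$, it must multiply exactly one $W$. By (\ref{norm}) and (\ref{rho}), the term without further derivatives contributes to $\Db^2J_{\alpha\dot2}$ the amount
\[
\kappa\,w^a_\alpha\rho^a=6\,\nu\,\xi^1\xi^2\xi^3\,e^{P\cdot y}\sum_ap_{a\alpha}b_a^2 .
\]
As $P^\alpha p_{1\alpha}=b_2-b_3$, and cyclically, we have
\begin{equation}
\sum_aP^\alpha p_{a\alpha}\,b_a^2=-\Delta,\qquad\Delta=(b_1-b_2)(b_2-b_3)(b_3-b_1).
\end{equation}
The contribution is $-6\Delta\,\omega(\bar e)$, of degree six in the $p_a$. Terms with further derivatives have higher degree. Indeed, $\bar W$ already contains $st$, so a contributing term has as many $D$'s as $\Db$'s, and each $D$ or $\p$ brings one more power of $p$.
\end{enumerate}

The sum is a polynomial in the $p_a$, and it must vanish by (\ref{curl}). Let $h^{(6)}$ be the part of $h$ of degree six. Since $\varphi$ and $\bar e$ are arbitrary, we find on all of $M$
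\begin{equation}\label{final}
6\,\Delta\,\omega=-\bar\p\,h^{(6)} .
\end{equation}
The polynomial $\Delta$ is not zero. For instance, $p_1=(1,0)$, $p_2=(0,1)$ and $p_3=(1,2)$ give $(b_1,b_2,b_3)=(1,2,-1)$ and $\Delta=6$. Hence $\omega$ is $\bar\p$--exact, which completes the proof of Result 2. Only finitely many terms of $J$ enter eq.~(\ref{final}), so the conclusion also holds if $J$ is a formal series in fields and derivatives.

The same number follows independently from section \ref{sec3}. Inserting (\ref{Zex}) into (\ref{D2J}) gives, on our solution,
\[
{\cal C}=-\nu\,\p^\alpha\p^\beta\p^\gamma\big(\epsilon_{abc}w^a_\alpha w^b_\beta w^c_\gamma\big)
=-6\Delta\,\nu\,\xi^1\xi^2\xi^3e^{P\cdot y},
\]
which agrees with the third contribution in sign and magnitude.

\subsection{On smaller multiplets and on supergravity}

Any K\"ahler manifold with $H^{0,1}_{\bar\p}(M)\neq0$ now gives a theory without an $\cS$--multiplet. Since the FZ multiplet and the $R$--multiplet are special cases of eq.~(\ref{Smult}), they are absent too. Three examples, all with flat metrics, are of interest.

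\begin{itemize}
\item Let $M$ be a torus, $\Phi\sim\Phi+1\sim\Phi+\tau$, and let $\omega$ be a nonzero multiple of $d\bar\varphi$. This form is not exact, since $\int_M\omega\wedge d\varphi\neq0$. The interaction is a multiple of $\int d^8z\,\bar\Phi\,\cN$, plus its conjugate. This is the simplest of our counterexamples to the conjecture of ref.~\cite{KS}.

\item Add a chiral superfield $\Sigma$ with values in $\mathbb C$ and take $f=\Sigma\bar\Phi$. The form $\omega$ is not exact, as one sees by restricting it to $\Sigma=1$. The operator $\cN$ has $R$--charge $2$, so the theory is $R$--symmetric with $R(\Phi)=0$ and $R(\Sigma)=-2$. It has no $R$--multiplet.

\item Let $M=\mathbb C^2\setminus\{0\}$ and $\omega=(\bar\varphi^1d\bar\varphi^2-\bar\varphi^2d\bar\varphi^1)/|\varphi|^4$. This closed form is not exact, since $\int_{S^3}\omega\wedge d\varphi^1\wedge d\varphi^2\neq0$. The K\"ahler potential is global and there is no FI term, yet there is no FZ multiplet.
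\end{itemize}

These examples do not contradict the classification of ref.~\cite{DS}, but its assumption on spins fails for them. By Result 1, they have well-defined currents $T_{\mu\nu}$ and $S_\mu$. These belong to a multiplet containing the higher-spin operator $Z$.

A linear coupling to old minimal, new minimal or $16+16$ supergravity, through well-defined operators, would supply a current obeying (\ref{curl}) and (\ref{norm}). No such coupling exists when $\omega$ is not exact. The form of (\ref{Zex}) suggests the reason. In curved superspace, $\Db^2D_{(\alpha}W_{\beta)}$ acquires a term proportional to $W_{\alpha\beta\gamma}W^\gamma$, where $W_{\alpha\beta\gamma}$ is the super-Weyl tensor. This is the term that deforms the chiral ring in ref.~\cite{OV}. A holomorphic change of $f$ is then no longer a symmetry, and the local actions do not patch together.

\section{Conclusions}

We have obtained a supercurrent structure for every theory of the form (\ref{action}), with any number of derivatives. It is invariant under gauge transformations, K\"ahler transformations and changes of coordinates on $M$. It differs from the natural structure of ref.~\cite{ADH} by a single anomaly superfield $Z$, which receives no contribution from ordinary $D$--terms and $F$--terms. In the models (\ref{model}), this anomaly can be removed if and only if the Dolbeault class of $\omega$ vanishes. The $\cS$--multiplet is therefore not a consequence of locality and super-Poincar\'e invariance of the action.

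We have not treated Wess-Zumino-Witten terms, or densities which are multivalued or chiral only on-shell. Our counterexamples are non-renormalizable effective actions, and we make no claim about their ultraviolet completion. Result 2 suggests that a microscopic theory with an $\cS$--multiplet cannot generate the interaction (\ref{model}) with a non-trivial class. Establishing this at the quantum level, and finding a supergravity which couples to $Z$, are left open.

\appendix
\section{Two superspace computations}

\paragraph{Closed superfields.}
Contract the dotted indices of $U$ with a commuting spinor $\ell_\da$, and set $q=\ell_\da\Db^\da$. Then $U$ is closed if and only if $qU=0$. For $k\geq1$, this means $\Db^\da U=\ell^\da R$, with $R$ of degree $k-1$ in $\ell$. The antisymmetry of $\Db^\db\Db^\da$ gives $\ell^{(\da}\Db^{\db)}R=0$. Hence $R$ is chiral and $\Db^2U=0$. Moreover,
\[
\Db_\db\frac{\p U}{\p\ell_\db}=(k+1)R,\qquad\qquad
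q\,\frac{\p U}{\p\ell_\db}=-\Db^\db U=-\ell^\db R .
\]
The first relation gives $k\,\Pi\,U=\p_{\beta\db}\,\p U/\p\ell_\db-D_\beta R$. By the second relation and the chirality of $R$, the operator $q$ maps both $\p_{\beta\db}\,\p U/\p\ell_\db$ and $D_\beta R$ to $\ell_\db\,\p_\beta{}^\db R$. Thus $q\,\Pi\,U=0$, which proves (\ref{closed}).

\paragraph{Poincar\'e parameters.}
Gauge transformations act as $\delta\Phi=\Lambda^ak_a$ and $\delta e^V=-\bar\Lambda e^V-e^V\Lambda$. Subtract from (\ref{var}) the one with $\Lambda=\Db^2(L^\alpha\Gamma_\alpha)$. What remains is $\delta\Phi=\Db^2(L^\alpha D_\alpha\Phi)$ and
\[
\delta e^V=e^V\big(\varepsilon^\alpha\Gamma_\alpha-\Db^\da L^\alpha\,\Db_\da\Gamma_\alpha\big)
+\big(\bar\varepsilon^\da\bar\Gamma_\da-D^\alpha\bar L^\da\,D_\alpha\bar\Gamma_\da\big)e^V .
\]
We have the identity $e^V\Db_\da\Gamma_\alpha+(D_\alpha\bar\Gamma_\da)e^V=\p_{\alpha\da}e^V$. For $H=0$, the variations of $\Phi$, $\bar\Phi$ and $e^V$ are therefore all given by $v$. If $v$ is a super-Poincar\'e Killing vector, the same then holds for every scalar local operator.

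\end{document}
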